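\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theo}{Theorem}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem*{define}{Definition}
\newtheorem*{question}{Question}
\newtheorem*{remark}{Remark}

\newcommand{\T}{{\mathbb T}}
\newcommand{\A}{{\mathbb A}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}

\title[Non-differentiable minimal curves for twist maps]{A short construction of non-differentiable minimal curves for $C^1$ twist maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Avila and Fayad that a $C^1$ symplectic twist map can act minimally on a non-differentiable essential invariant curve. The curve comes from a positive eigenmeasure of the almost Mathieu operator, and it has no tangent at almost every point for its invariant measure.
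\end{abstract}

\maketitle

Throughout, $\T=\R/\Z$ and $\A=\T\times\R$, with coordinates $(\theta,r)$. By a \emph{symplectic twist map} we mean a $C^1$ diffeomorphism $g$ of $\A$, isotopic to the identity and preserving $d\theta\wedge dr$, with a lift $(g_1,g_2)$ to $\R^2$ such that each function $r\mapsto g_1(\theta,r)$ is a diffeomorphism of $\R$. A simple closed curve in $\A$ is \emph{essential} if it is not null-homotopic.

Birkhoff showed that the essential invariant curves of such a map are Lipschitz graphs. They need not be differentiable, even when the rotation number is irrational. Arnaud \cite{Ar11,Ar14} gave examples with $g$ of class $C^1$ and $C^2$, and Wang \cite{W1,W2} recently gave examples with $g$ of class $C^\infty$. All of these have wandering intervals. The following problem appears in \cite{Ar11}.

\begin{question}[Arnaud]
Can a symplectic twist map act minimally on an essential invariant curve that fails to be differentiable?
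\end{question}

Avila and Fayad showed that it can. The purpose of this note is to give a simpler proof of their result.

\begin{theo}[Avila--Fayad \cite{AF}]\label{main}
Some $C^1$ symplectic twist map $g$ of $\A$ has an essential invariant curve $\Gamma$ which is not differentiable and on which $g$ is minimal.
\end{theo}

By \cite[Theorem 2]{Ar14}, if an essential invariant curve has irrational rotation number, then a $C^1$-small symplectic perturbation, which does not change the dynamics on the curve, puts it on the boundary of a Birkhoff instability zone. As noted in \cite{AF}, this gives the following consequence.

\begin{coro}
In Theorem \ref{main}, one may also require $\Gamma$ to lie on the boundary of an instability zone of $g$.
\end{coro}

Like Avila and Fayad, we deduce Theorem \ref{main} from a statement about circle maps. Write $\|t\|$ for the distance from $t$ to $\Z$, and fix an irrational number $\alpha$ such that
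\begin{equation}\label{liouville}
\|q\alpha\|<q^{-q}\quad\text{for infinitely many integers } q\geq1 .
\end{equation}
By Baire's theorem, these numbers form a dense $G_\delta$ subset of $\R$.

\begin{theo}\label{circle}
There is an increasing homeomorphism $h$ of $\R$, with $h(x+1)=h(x)+1$, such that $f(\theta)=h(h^{-1}(\theta)+\alpha)$ has the following properties:
\begin{itemize}
\item $f$ is Lipschitz and $f+f^{-1}$ is of class $C^1$;
\item for Lebesgue almost every $x$, $f$ is not differentiable at $h(x)$.
\end{itemize}
\end{theo}

\begin{proof}[Proof of Theorem \ref{main}]
We use Herman's formula \cite{H1}. The functions $\psi=f-\mathrm{id}$ and $\varphi=f+f^{-1}-2\,\mathrm{id}$ are $1$-periodic, and $\varphi$ is $C^1$. Hence
$$g(\theta,r)=\bigl(\theta+r,\ r+\varphi(\theta+r)\bigr),$$
a composition of two shears, is a $C^1$ symplectic twist map. Since $\varphi\circ f=\psi\circ f-\psi$, we have $g(\theta,\psi(\theta))=(f(\theta),\psi(f(\theta)))$. So the graph $\Gamma$ of $\psi$ is invariant, and $x\mapsto(h(x),\psi(h(x)))$ conjugates the rotation by $\alpha$ to $g|_\Gamma$, which is therefore minimal. As $\psi$ is Lipschitz, $\Gamma$ has no tangent above the points where $f$ is not differentiable.
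\end{proof}

In \cite{AF}, the map $f$ is the limit of an infinite sequence of conjugations, applied to a specially built diffeomorphism with uncountably many orbits of controlled derivative growth. That method allows any irrational rotation number, while ours uses \eqref{liouville}. In return, we need no iterative construction, and $\Gamma$ is non-differentiable almost everywhere for its invariant measure.

We prescribe the derivative of $f+f^{-1}$ as a function of the linearizing coordinate $x$, and then solve for $h$. This is a linear problem for the measure $\mu=dh$. For $E\in\R$, put
$$V_E(x)=E+4\cos2\pi x .$$

\begin{define}
A Borel probability measure $\mu$ on $\T$ is a \emph{ground state} with energy $E$ if, for every Borel set $A\subset\T$,
\begin{equation}\label{eigen}
\mu(A+\alpha)+\mu(A-\alpha)=\int_A V_E\,d\mu .
\end{equation}
It is \emph{even} if it is invariant under $x\mapsto-x$.
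\end{define}

Equation \eqref{eigen} is the almost Mathieu eigenvalue equation, written for measures. Setting $M=\max V_E$, it gives $M\geq2$ and $\mu(A\pm\alpha)\leq M\mu(A)$ for all $A$. Therefore
\begin{equation}\label{harnack}
M^{-1}\mu(A)\leq\mu(A\pm\alpha)\leq M\mu(A).
\end{equation}

Theorem \ref{circle} follows from three independent lemmas.

\begin{lemma}\label{exist}
For some $E\in\R$ there is an even ground state with energy $E$.
\end{lemma}

\begin{lemma}\label{atoms}
Every ground state has full support and no atoms.
\end{lemma}

\begin{lemma}\label{riccati}
Let $E\in\R$, and let $m:\T\to(0,\infty)$ be measurable, with $\log m$ bounded. If
\begin{equation}\label{ric}
m(x)+\frac1{m(x-\alpha)}=V_E(x)
\end{equation}
for Lebesgue almost every $x$, then $\int_\T\log m(x)\,dx\neq0$.
\end{lemma}

The closest earlier work is that of Wang \cite{W2}. Theorem 7 there uses the almost Mathieu operator at the edge of its spectrum to build a $C^1$ twist map with a Denjoy invariant curve and non-zero Lyapunov exponents. An identity of the form \eqref{eigen} also occurs in that paper, as the condition for giving the Cantor set of a Denjoy curve positive length while keeping the map $C^1$.

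The arguments behind the three lemmas are classical, and we give them in full. Lemma \ref{exist} is the usual construction of an eigenmeasure of a transfer operator; compare the automorphic measures of Douady and Yoccoz \cite{DY}. Lemma \ref{atoms} is a case of Gordon's theorem on the absence of eigenvalues \cite{Go,AS}, which we prove with a Wronskian in the manner of \cite{JS}. Lemma \ref{riccati} rests on Herman's subharmonicity argument \cite{H2}. What we add is to take the ground state itself as the conjugacy, so that Gordon's argument yields minimality, and to use its symmetry to turn Herman's bound into non-differentiability.

\begin{proof}[Proof that Lemmas \ref{exist}, \ref{atoms} and \ref{riccati} imply Theorem \ref{circle}]
Take an even ground state $\mu$ with energy $E$, lift it to a periodic measure on $\R$, and let $h(x)=\int_0^xd\mu$. By Lemma \ref{atoms}, $h$ is an increasing homeomorphism. It is odd, satisfies $h(x+1)=h(x)+1$, and sends $\mu$ to Lebesgue measure.

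Let $f(\theta)=h(h^{-1}(\theta)+\alpha)$. By \eqref{harnack}, all difference quotients of $f$ and $f^{-1}$ lie in $[M^{-1},M]$. Apply \eqref{eigen} to the interval between $0$ and $x$. Since $h(\alpha)+h(-\alpha)=0$, we get $h(x+\alpha)+h(x-\alpha)=\int_0^xV_E\,d\mu$, that is,
\begin{equation}\label{sum}
f(\theta)+f^{-1}(\theta)=\int_0^\theta V_E(h^{-1}(t))\,dt .
\end{equation}
The integrand is continuous, so $f+f^{-1}$ is $C^1$. Since $h$ is odd, we also have
\begin{equation}\label{sym}
f(-\theta)=-f^{-1}(\theta).
\end{equation}

Let $D\subset\T$ be the Borel set of those $x$ for which $f$ is differentiable at $h(x)$. For $x\in D$, put $m(x)=f'(h(x))\in[M^{-1},M]$. If $x\in D$, then by \eqref{sum} $f^{-1}$ is differentiable at $h(x)$, with derivative $V_E(x)-m(x)$, and this derivative is at least $M^{-1}$. The rule for differentiating an inverse then gives $x-\alpha\in D$, and \eqref{sym} gives $-x\in D$, with
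\begin{equation}\label{both}
\frac1{m(x-\alpha)}=V_E(x)-m(x)=m(-x).
\end{equation}

As $D-\alpha\subset D$ and the rotation is ergodic, $D$ has Lebesgue measure $0$ or $1$. Suppose that it has measure $1$. The first equality in \eqref{both} is \eqref{ric}. Comparing the outer terms of \eqref{both}, we find
$$\int_\T\log m(x)\,dx=\int_\T\log m(-x)\,dx=-\int_\T\log m(x-\alpha)\,dx ,$$
so $\int_\T\log m(x)\,dx=0$. This contradicts Lemma \ref{riccati}. Hence $D$ has measure $0$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{exist}]
The even probability measures on $\T$ form a non-empty convex set, compact in the weak-$*$ topology. For $\mu$ in this set, define
$$L\mu(A)=\mu(A+\alpha)+\mu(A-\alpha)+\int_A(4-4\cos2\pi x)\,d\mu(x).$$
Then $L\mu$ is an even positive measure of mass at least $2$, and it depends continuously on $\mu$. By the Schauder--Tychonoff theorem, the map $\mu\mapsto L\mu/L\mu(\T)$ has a fixed point. For this measure $L\mu=c\mu$ with $c=L\mu(\T)$, which is \eqref{eigen} with $E=c-4$.
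\end{proof}

\begin{proof}[Proof of Lemma \ref{atoms}]
If an open interval had measure zero, then by \eqref{harnack} so would its translates by the multiples of $\alpha$. These cover $\T$, so the support is full.

Suppose that $x$ is an atom. For $k\in\Z$, put $u_k=\mu(\{x+k\alpha\})$ and $v_k=V_E(x+k\alpha)$. By \eqref{eigen} and \eqref{harnack},
$$u_{k+1}+u_{k-1}=v_ku_k,\qquad u_k\geq M^{-|k|}u_0>0,\qquad \sum_{k\in\Z}u_k\leq1 .$$
For $q\geq1$, the Wronskian $W_k=u_ku_{k+q+1}-u_{k+1}u_{k+q}$ tends to $0$ as $k\to-\infty$ and satisfies
$$W_k-W_{k-1}=(v_{k+q}-v_k)\,u_ku_{k+q}.$$
Since $|v_{k+q}-v_k|\leq8\pi\|q\alpha\|$ and $\sum_ku_ku_{k+q}\leq1$, it follows that $|W_k|\leq8\pi\|q\alpha\|$ for all $k$. Now
$$\frac{W_k}{u_ku_{k+1}}=\frac{u_{k+q+1}}{u_{k+1}}-\frac{u_{k+q}}{u_k},$$
and summing over $-q\leq k\leq-1$ gives
$$\left|\frac{u_q}{u_0}-\frac{u_0}{u_{-q}}\right|\leq\frac{8\pi}{u_0^2}\,qM^{2q}\|q\alpha\| .$$
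The right side tends to $0$ along the integers $q$ in \eqref{liouville}. The left side tends to infinity, because $u_q$ and $u_{-q}$ tend to $0$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{riccati}]
Define $P_0=0$, $P_1=1$ and
\begin{equation}\label{rec}
P_{n+1}(x)+P_{n-1}(x)=V_E(x+n\alpha)P_n(x),\qquad n\geq1 .
\end{equation}
Then $P_n$ is a trigonometric polynomial of degree $n-1$ whose extreme coefficients have modulus $2^{n-1}$. So $|P_n(x)|=|Q_n(e^{2\pi ix})|$ for a polynomial $Q_n$ with $|Q_n(0)|=2^{n-1}$. As $\log|Q_n|$ is subharmonic,
\begin{equation}\label{herman}
\int_\T\log|P_n(x)|\,dx\geq(n-1)\log2 .
\end{equation}

Put $u_0=1$ and $u_n(x)=m(x)m(x+\alpha)\cdots m(x+(n-1)\alpha)$. By \eqref{ric}, for almost every $x$ the sequence $u_n(x)$ also solves the recurrence \eqref{rec}. Consequently
$$P_n=u_n\sum_{k=0}^{n-1}\frac1{u_ku_{k+1}}\qquad\text{almost everywhere},$$
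since the right side solves the same recurrence and equals $0$ for $n=0$ and $1$ for $n=1$. Thus $|P_n|\leq ne^{3s_n}$ almost everywhere, where $s_n=\max_{0\leq k\leq n}|\log u_k|$.

Suppose that $\int_\T\log m(x)\,dx=0$. By Birkhoff's ergodic theorem, $\frac1n\log u_n\to0$ almost everywhere, and hence $s_n/n\to0$ almost everywhere. Since $s_n/n\leq\sup|\log m|$, dominated convergence gives
$$\int_\T\log|P_n(x)|\,dx\leq\log n+3\int_\T s_n(x)\,dx=o(n),$$
which contradicts \eqref{herman}.
\end{proof}

\begin{remark}
By \eqref{sum}, $2+\varphi'(h(x))=V_E(x)$. So $P_n(x)$ is the upper right entry of $Dg^n$ at the point of $\Gamma$ above $h(x)$, and \eqref{herman} shows that the invariant measure on $\Gamma$ has a Lyapunov exponent at least $\log2$. Arnaud and Berger \cite{AB} proved that for a $C^{1+\beta}$ symplectic twist map, $\beta>0$, the invariant measure on an irrational essential invariant curve has zero exponents, and that the curve is $C^1$ almost everywhere for this measure. Both conclusions therefore fail in class $C^1$, even for minimal curves; for Denjoy curves and non-zero exponents, see \cite[Theorem 7]{W2}. It also follows that our map $g$ is not $C^{1+\beta}$ for any $\beta>0$, so this example does not settle Arnaud's question for smoother maps.
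\end{remark}

\end{document}
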